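\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{mthm*}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rg}{\R^{2\mathfrak{g}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Limiting modular symbols and their integral means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kesseb\"ohmer and Stratmann computed the Hausdorff dimension of the level sets of the
Manin--Marcolli limiting modular symbol for every subgroup of finite index in the modular
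group. We give a short self-contained proof of their theorem which needs no symbolic coding,
no thermodynamic formalism and no ergodicity. We first show that the exponential means of the
modular symbol along closed horocycles are multiplicative up to bounded factors. One
application of the Cauchy--Schwarz inequality then shows that their growth exponent is both
differentiable and strictly convex, and the dimension formula follows.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a modular subgroup, that is, a subgroup of finite index in
$\Gamma:=\mathrm{PSL}_2(\Z)$. Adding the cusps to $G\backslash\HH$ gives a compact Riemann
surface $M_G$, whose genus we denote by $\mathfrak g$. Fix a complex basis
$\widehat f_1,\ldots,\widehat f_{\mathfrak g}$ of the space $\mathcal C_2(G)$ of cusp forms of
weight $2$. For $h\in H_1(M_G,\R)$ let $\langle h,f_{2k-1}\rangle$ and
$\langle h,f_{2k}\rangle$ be the real and imaginary parts of $\int_h\widehat f_k(z)\,dz$.
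It is classical that
\[
\Pi:H_1(M_G,\R)\to\Rg,\qquad
\Pi(h):=\left(\langle h,f_1\rangle,\ldots,\langle h,f_{2\mathfrak g}\rangle\right),
\]
is an isomorphism. Hence for $z,w\in\HH$ there is a unique class $\{z,w\}_G$, the modular
symbol, over which each $f\in\mathcal C_2(G)$ has the same integral as over a path from $z$ to
$w$. The limiting modular symbol of Manin and Marcolli \cite{MM} is
\[
\ell_G(x):=\lim_{T\to\infty}\frac1T\{i,x+ie^{-T}\}_G ,
\]
for those $x\in\R$ for which the limit exists. We put $u(z):=\Pi(\{i,z\}_G)$, so that the level
sets of $\ell_G$ are
\[
\F_\alpha:=\{x\in\R:\Pi(\ell_G(x))=\alpha\}
=\Big\{x\in\R:\lim_{T\to\infty}\frac{u(x+ie^{-T})}{T}=\alpha\Big\},\qquad\alpha\in\Rg .
\]

In \cite{MM} and \cite{Ma} the symbol $\ell_G$ was computed at quadratic irrationals and, under
a transitivity hypothesis on $G$, shown to vanish almost everywhere. The theorem below is due
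to Kesseb\"ohmer and Stratmann \cite{KS}. Their proof codes geodesics by a shift on a countable
alphabet, obtains its finite irreducibility from the ergodicity of the geodesic flow, and
rewrites $\ell_G$ as a quotient of Birkhoff sums. It then takes from \cite{MU} the existence and
ergodicity of Gibbs measures, the formulae for the first two derivatives of the pressure, and
the cohomological criterion for zero variance. For the last assertion it appeals to \cite{KU}.
Later multifractal theorems of this kind, such as those in \cite{IJ} and \cite{JT}, also work
with countable Markov maps and their invariant measures.

Our purpose is to prove the theorem without these tools, by working directly with the harmonic
function $u$. Fix $N\in\N$ such that $z\mapsto z+N$ belongs to each of the finitely many
$\Gamma$-conjugates of $G$. We write $(\,\cdot\,|\,\cdot\,)$ for the scalar product on $\Rg$, and
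$\widehat\beta_G(\alpha):=\inf_{t\in\Rg}\left(\beta_G(t)-(t|\alpha)\right)$.

\begin{mthm*}
Let $G$ be a modular subgroup. The limit
\[
\beta_G(t):=1+\lim_{T\to\infty}\frac1T\log\int_0^N e^{(t|u(x+ie^{-T}))}\,dx
\]
exists and defines a strictly convex, differentiable function on $\Rg$. Its minimum is attained
only at $0$, and $\beta_G(0)=1$. For every $\alpha\in\nabla\beta_G(\Rg)$ we have
\begin{equation}\label{dim}
\dim_H(\F_\alpha)=\widehat\beta_G(\alpha)
\end{equation}
and $\ell_G(\F_\alpha)=\{h_\alpha\}$, where $h_\alpha:=\Pi^{-1}(\alpha)$. Moreover,
\begin{equation}\label{range}
\overline{\nabla\beta_G(\Rg)}=\{\alpha\in\Rg:\F_\alpha\neq\emptyset\}.
\end{equation}
\end{mthm*}

Section~\ref{prelim} lists the elementary properties of $u$ and of the hyperbolic plane that we
use. In Section~\ref{circles} we compare the means of $e^{(t|u)}$ over hyperbolic circles with
different centres. Section~\ref{exponent} turns this comparison into a product formula, from
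which a single inequality gives both the differentiability and the strict convexity of
$\beta_G$. The proof of the Main Theorem is completed in Section~\ref{proof}.

\begin{rem*}
1. Several of the ideas have earlier sources. The function $\beta_G-1$ is an integral means
spectrum, as studied for conformal maps in \cite{Mak}. The measures $\nu_z$ of
Section~\ref{circles} are finite-time versions of the densities of Patterson \cite{Pa} and
Sullivan \cite{Su} (see \cite[Chapter 11]{PPS} for the twist by a character), and the covering
step in Lemma~\ref{lower} is that of Sullivan's shadow lemma. The passage from
differentiability to (\ref{dim}) is the large deviation argument of Brown, Michon and
Peyri\`ere \cite{BMP}, and the proof of (\ref{range}) is the usual concatenation of long orbit
segments. Heurteaux \cite{He} showed, for quasi-Bernoulli measures, that two-sided
multiplicative bounds force differentiability. Cantrell and Tanaka \cite{CT} and Kim, Oh and
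Zimmer \cite{KOZ} prove differentiability of related critical exponents without coding, using
ergodic flow-invariant measures and their continuity in the parameter. Here that role is played
by Lemma~\ref{cs}, which we have not seen elsewhere.

2. Our $\beta_G$ is the function of \cite{KS}, because the stated properties determine it.
Indeed, $\nabla\beta_G(\Rg)$ is open and convex \cite[Theorem 26.5]{Ro}, so it is the interior
of the set in (\ref{range}), and $\beta_G(t)$ is the maximum of
$\dim_H(\F_\alpha)+(t|\alpha)$ over this interior. The auxiliary results of \cite{KS} on the
shift space and on the Hessian of $\beta_G$ are neither used nor reproved.
\end{rem*}

\section{Preliminaries for modular symbols and geodesic rays}\label{prelim}

If $\mathfrak g=0$ then $\F_0=\R$ and the theorem is trivial, so let $\mathfrak g\geq1$. We
write $d$ for the hyperbolic metric and fix a finite set $E_G$ with $\Gamma=GE_G$. The standard
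fundamental domain of $\Gamma$ shows that $G\backslash\HH$ has finite area and that
\begin{equation}\label{cover}
\HH=\bigcup_{g\in G}\ \bigcup_{\gamma\in E_G}g\gamma\left(\{\Im w\geq1/2\}\right).
\end{equation}

\begin{lem}\label{basic}
The function $u:\HH\to\Rg$ is harmonic and has the following properties.
\begin{enumerate}
\item For each $\gamma\in\Gamma$ the function $u\circ\gamma$ has period $N$ and is bounded on
every half-plane $\{\Im w\geq y\}$ with $y>0$.
\item There is $L>0$ such that $|u(z)-u(w)|\leq L\,d(z,w)$ for all $z,w\in\HH$.
\item There is a homomorphism $\Phi:G\to\Rg$ with $u(gz)=u(z)+\Phi(g)$, and its image spans
$\Rg$.
\end{enumerate}
\end{lem}

\begin{proof}
The coordinates of $u$ are the real and imaginary parts of primitives of the $G$-invariant
differentials $\widehat f_k\,dz$. So $u$ is harmonic and $\Phi$ exists. Each
$(\widehat f_k\circ\gamma)\gamma'$ is a power series in $e^{2\pi iw/N}$ without constant term.
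This gives (1), and shows that the hyperbolic gradient of $u\circ\gamma$ is bounded on
$\{\Im w\geq1/2\}$. Now (2) follows from (\ref{cover}). Finally, if $a\in\Rg$ is orthogonal to
$\Phi(G)$, then $(a|u)$ is $G$-invariant and, by (1) and (\ref{cover}), bounded. It thus defines
a harmonic function on the compact surface $M_G$, and so is constant. As the $\widehat f_k$ are
linearly independent, $a=0$.
\end{proof}

For $z=x+iy\in\HH$ and $\xi\in\partial\HH=\R\cup\{\infty\}$, let $z_\xi(T)$ be the point at
distance $T$ from $z$ on the geodesic ray from $z$ to $\xi$. Let
$d\omega_z(\xi):=\pi^{-1}y|z-\xi|^{-2}d\xi$ be the visual measure. Its image under
$\xi\mapsto z_\xi(T)$ is the normalized length on the hyperbolic circle of radius $T$ about $z$.
We have
\begin{equation}\label{rays}
d(z_\xi(T),w_\xi(T))\leq d(z,w)\qquad\text{and}\qquad\omega_z\leq e^{d(z,w)}\omega_w .
\end{equation}
For the first inequality move $\xi$ to $\infty$ and note that $x+iy\mapsto x+ie^Ty$ does not
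increase lengths. The second is Harnack's inequality. We also put
\[
J_z:=[x-y,x+y]\qquad\text{and}\qquad K_r:=\{z\in\HH:d(z,Gi)\leq r\}.
\]
Then $\omega_z(J_z)=1/2$, and $d(z,\xi+iy)\leq1$ for $\xi\in J_z$.

\begin{lem}\label{geo}
\begin{enumerate}
\item For each $r$ there is $R$ such that, for all $z\in K_r$ and $\xi\in\partial\HH$, some
$g\in G$ satisfies $d(gi,z)\leq R$ and $g\xi\in J_z$.
\item There is $r_0$ such that for each irrational $x$ there are arbitrarily small $y>0$ with
$x+iy\in K_{r_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $G\backslash\HH$ has finite area, all $G$-orbits in $\partial\HH$ are dense. By
compactness, finitely many $G$-translates of any non-empty open arc cover $\partial\HH$. Apply
this to finitely many arcs, chosen so that every arc $J$ with $\omega_i(J)\geq e^{-r}/2$
contains one of them. We obtain a finite set $S\subset G$ such that $S\xi$ meets every such $J$,
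for every $\xi$. If $g_0\in G$ and $d(g_0i,z)\leq r$, then $g_0^{-1}J_z$ is such an arc by
(\ref{rays}). So $g$ can be found in $g_0S$.

(2) By Dirichlet's theorem, $|x-p/q|<q^{-2}$ for infinitely many reduced fractions $p/q$. If
$\gamma\in\Gamma$ and $\gamma(\infty)=p/q$, then $\gamma^{-1}(p/q+iq^{-2})$ has imaginary part
$1$. Hence $x+iq^{-2}$ lies within distance $2$ of $\Gamma i=GE_Gi$.
\end{proof}

\section{Modular circle means}\label{circles}

We write $A\ll B$ if $A\leq cB$, and $A\asymp B$ if $A\ll B\ll A$. Apart from the fixed data
$G$, $N$ and $u$, the constant $c$ may depend only on an upper bound for the norms of the
parameters $t\in\Rg$ involved, and on quantities shown as subscripts.

For $t\in\Rg$, $T\geq0$ and $z\in\HH$ define a measure $\nu_z=\nu_z^{t,T}$ on $\partial\HH$ by
\[
d\nu_z^{t,T}(\xi):=e^{(t|u(z_\xi(T))-u(z))}\,d\omega_z(\xi),
\qquad\text{and put}\qquad m(t,T):=\nu_i^{t,T}(\partial\HH).
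\]
By Lemma~\ref{basic} and (\ref{rays}), for $g\in G$ and Borel sets $B\subset\partial\HH$,
\begin{equation}\label{move}
\nu_{gz}(gB)=\nu_z(B)\qquad\text{and}\qquad\nu_z\leq e^{(1+2L|t|)d(z,w)}\nu_w .
\end{equation}
For $z=x+iy$ and $\xi\in J_z$, the point $z_\xi(T)$ is within distance $1$ of
$(\xi+iy)_\xi(T)=\xi+iye^{-T}$. Therefore
\begin{equation}\label{box}
d\nu_z(\xi)\asymp y^{-1}e^{(t|u(\xi+iye^{-T})-u(\xi+iy))}\,d\xi\qquad\text{on }J_z .
\end{equation}
The first lemma says that the mean does not become larger when the centre enters a cusp, up to
a constant factor.

\begin{lem}\label{upper}
For all $z\in\HH$ and $T\geq0$ we have $\nu_z^{t,T}(\partial\HH)\ll m(t,T)$.
\end{lem}

\begin{proof}
By (\ref{cover}) and (\ref{move}) we may assume that $z=\gamma w$ with $\gamma\in E_G$ and
$\Im w\geq1/2$. Put $F:=e^{(t|u\circ\gamma)}$ and $y:=e^{-T}/4$. By Lemma~\ref{basic}, we have
$F(w)\asymp1$, and $F$ is subharmonic and bounded on the half-plane $\{\Im\zeta\geq y\}$. On this
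half-plane $F$ is therefore at most the Poisson integral $H$ of its boundary values. The closed
hyperbolic disc of radius $T$ about $w$ lies in $\{\Im\zeta\geq2y\}$, so the mean value property
of $H$ gives
\[
\nu_z(\partial\HH)\leq\frac{H(w)}{F(w)}\ll\int_0^NF(\xi+iy)\,d\xi .
\]
The last step holds because $F$ has period $N$, and the Poisson kernel at height
$\Im w-y\geq1/4$, summed over all translates by $N\Z$, is uniformly bounded. For
$0\leq\xi\leq N$ we have $d\xi\ll d\omega_i(\xi)$, and by (\ref{rays}) the point
$\xi+iy=(\xi+i/4)_\xi(T)$ is at bounded distance from $i_\xi(T)$. Hence the integral is
\[
\ll\int F(i_\xi(T))\,d\omega_i(\xi)=F(i)\,\nu_{\gamma i}(\partial\HH)\ll m(t,T).\qedhere
\]
\end{proof}

Reversing time, we deduce that a fixed share of the mass comes from rays that do not end deep
in a cusp.

\begin{lem}\label{lower}
We have $m(-t,T)\asymp m(t,T)$. Moreover, for each $r$ there is $r'$, depending only on $r$ and
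a bound for $|t|$, such that for all $z=x+iy\in K_r$ and $T\geq0$,
\[
\nu_z^{t,T}\{\xi\in J_z:\xi+iye^{-T}\in K_{r'}\}\gg_r m(t,T).
\]
\end{lem}

\begin{proof}
Let $A$ be hyperbolic area. The Liouville measure $d\omega_z(\xi)\,dA(z)$ on the unit tangent
bundle is preserved by flowing for time $T$ and then reversing direction. This map commutes with
$G$ and interchanges $z$ and $z_\xi(T)$. So for every $G$-invariant Borel set $D\subset\HH$,
\[
\int_{G\backslash\HH}\nu_z^{t,T}\{\xi:z_\xi(T)\in D\}\,dA(z)
=\int_{G\backslash D}\nu_z^{-t,T}(\partial\HH)\,dA(z)\ll A(G\backslash D)\,m(-t,T),
\]
where the inequality is Lemma~\ref{upper}. On the left we keep only the points with
$d(z,i)\leq1$, and compare them with $i$ by (\ref{rays}) and (\ref{move}). For $D=\HH$ this gives
$m(t,T)\ll m(-t,T)$, and the first assertion follows by symmetry. For $D=\HH\setminus K_\rho$ it
gives
\[
\nu_i\{\xi:i_\xi(T)\notin K_{\rho+1}\}\ll A\big(G\backslash(\HH\setminus K_\rho)\big)\,m(t,T).
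\]
The area on the right tends to $0$ as $\rho\to\infty$. We can thus fix $\rho$, independently of
$T$, so that $B:=\{\xi:i_\xi(T)\in K_{\rho+1}\}$ satisfies $\nu_i(B)\geq m(t,T)/2$.

Now let $z\in K_r$. By Lemma~\ref{geo}(1), the arcs $g^{-1}J_z$ with $g\in G$ and
$d(gi,z)\leq R$ cover $\partial\HH$. There are at most $\#\{g\in G:d(gi,i)\leq2R\}$ of them. So
for one such $g$, by (\ref{move}),
\[
\nu_z(J_z\cap gB)\gg_r\nu_{gi}(J_z\cap gB)=\nu_i(g^{-1}J_z\cap B)\gg_r m(t,T).
\]
If $\xi\in J_z\cap gB$ then $(gi)_\xi(T)\in K_{\rho+1}$, and hence
$\xi+iye^{-T}\in K_{\rho+R+2}$ by (\ref{rays}).
\end{proof}

\section{Product formula and growth exponent}\label{exponent}

\begin{prop}\label{product}
There is an even convex function $P:\Rg\to\R$ with $P(0)=0$ and the following property. For
$t_1,\ldots,t_n\in\Rg$ and $T_1,\ldots,T_n\geq0$, with $y_0:=1$ and $y_j:=y_{j-1}e^{-T_j}$,
\begin{equation}\label{prod}
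\int_0^N\exp\Big(\sum_{j=1}^n\big(t_j\,\big|\,u(x+iy_j)-u(x+iy_{j-1})\big)\Big)\,dx
\ \asymp_n\ \exp\Big(\sum_{j=1}^nT_jP(t_j)\Big).
\end{equation}
Also, $m(t,T)\asymp e^{TP(t)}$.
\end{prop}

\begin{proof}
In this proof constants may depend on $n$. Denote the integrand by $F_n(x)$, with $F_0:=1$. For
$r\leq\infty$, where $K_\infty:=\HH$, let $Z_n(r)$ be the integral of $F_n$ over the set of
$x\in[0,N]$ with $x+iy_n\in K_r$. By Lemma~\ref{basic}(2) we have $F_n(\xi)\asymp F_n(x)$ for
$|\xi-x|\leq y_n$. Using periodicity and then (\ref{box}), we obtain
\begin{align*}
Z_{n+1}(r)&=\int_0^N\frac1{2y_n}\int_{x-y_n}^{x+y_n}F_{n+1}(\xi)\,
\mathbf 1_{K_r}(\xi+iy_{n+1})\,d\xi\,dx\\
&\asymp\int_0^NF_n(x)\,\nu_{x+iy_n}^{t_{n+1},T_{n+1}}
\{\xi\in J_{x+iy_n}:\xi+iy_{n+1}\in K_r\}\,dx .
\end{align*}
Lemmas~\ref{upper} and~\ref{lower} now give, for finite $r$,
\[
Z_{n+1}(\infty)\ll Z_n(\infty)\,m(t_{n+1},T_{n+1})\qquad\text{and}\qquad
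Z_{n+1}(r')\gg_rZ_n(r)\,m(t_{n+1},T_{n+1}).
\]
Since $Z_0(r)=N$ for large $r$, induction yields $Z_n(\infty)\asymp\prod_{j=1}^nm(t_j,T_j)$.

Two consecutive steps with the same $t$ merge into one, so $m(t,T+T')\asymp m(t,T)\,m(t,T')$.
Thus $\log m(t,T)$ is additive in $T$ up to a bounded error, and its modulus is at most $L|t|T$.
By Fekete's lemma, in its subadditive and superadditive forms, the limit
$P(t):=\lim_{T\to\infty}T^{-1}\log m(t,T)$ exists and $|\log m(t,T)-TP(t)|$ is bounded by the same
error. This proves both estimates. Clearly $P(0)=0$. The function $P$ is convex by H\"older's
inequality and even by Lemma~\ref{lower}.
\end{proof}

As $u$ is bounded on the line $\Im z=1$, the case $n=1$ reads
\begin{equation}\label{mean}
\int_0^Ne^{(t|u(x+iy))}\,dx\asymp y^{-P(t)}\qquad(0<y\leq1).
\end{equation}
So the limit in the Main Theorem exists and $\beta_G=1+P$. Since $P$ is even and convex,
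$\beta_G\geq\beta_G(0)=1$.

We need one more lower bound for $\beta_G$. If $d(i,w)=T$, then a proportion $\gg e^{-T}$ of the
circle of radius $T$ about $i$ lies within distance $1$ of $w$. Hence
$e^{(t|u(w))}\ll e^Tm(t,T)\asymp e^{T\beta_G(t)}$. For $w=g^ki$ we have $u(w)=k\Phi(g)$ and
$T\leq k\,d(i,gi)$. Letting $k\to\infty$ gives
\begin{equation}\label{coercive}
(t|\Phi(g))\leq\beta_G(t)\,d(i,gi)\qquad(t\in\Rg,\ g\in G).
\end{equation}

The regularity of $\beta_G$ comes from an inequality between the second differences
\[
\Delta_t(a,b):=P(t+a+b)-P(t+a)-P(t+b)+P(t).
\]

\begin{lem}\label{cs}
For $t,a,b$ in a bounded subset of $\Rg$ there is a constant $C$, depending only on this subset,
such that for all $T>0$ and $k\in\N$,
\[
e^{2T\Delta_t(a,b)}\leq C\,e^{kT\Delta_t(a,a)}\left(1+k^{-1}e^{T\Delta_t(b,b)}\right).
\]
\end{lem}

\begin{proof}
On $[0,N]$ consider the functions
\[
X_j(x):=u(x+ie^{-jT})-u(x+ie^{-(j-1)T}),\qquad X:=\sum_{j=1}^kX_j,\qquad
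W:=\sum_{j=1}^ke^{(b|X_j)} .
\]
The Cauchy--Schwarz inequality gives
\[
\Big(\int e^{(t+a|X)}W\,dx\Big)^2\leq\int e^{(t+2a|X)}\,dx\ \int e^{(t|X)}W^2\,dx .
\]
Expand $W$ and $W^2$, and in each term merge consecutive steps with equal parameters. Every term
is then an integral of the form (\ref{prod}) with $n\leq5$. So, with constants independent of
$k$ and $T$,
\begin{align*}
\int e^{(t+a|X)}W\,dx&\gg k\,e^{kTP(t+a)}\,e^{T(P(t+a+b)-P(t+a))},\\
\int e^{(t+2a|X)}\,dx&\ll e^{kTP(t+2a)},\\
\int e^{(t|X)}W^2\,dx&\ll e^{kTP(t)}\left(k^2e^{2T(P(t+b)-P(t))}+k\,e^{T(P(t+2b)-P(t))}\right).
\end{align*}
Insert these bounds and divide by $k^2e^{2kTP(t+a)}e^{2T(P(t+b)-P(t))}$.
\end{proof}

\begin{prop}\label{regular}
The function $\beta_G$ is strictly convex and differentiable. In particular, its minimum
$\beta_G(0)=1$ is attained only at $0$.
\end{prop}

\begin{proof}
Suppose that $P$ is affine on a segment $[t,t+2a]$, oriented so that $P(t+a)\leq P(t)$. Then
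$\Delta_t(a,a)=0$. Letting first $k\to\infty$ and then $T\to\infty$ in Lemma~\ref{cs}, we find
$\Delta_t(a,b)\leq0$ for every $b$. Hence $P(s+a)\leq P(s)$ for every $s\in\Rg$, and so
$\beta_G(na)\leq1$ for all $n\in\N$. By (\ref{coercive}) this forces $(a|\Phi(g))\leq0$ for all
$g\in G$. As $\Phi(G)$ is a group which spans $\Rg$, we get $a=0$. This is strict convexity.

Next fix $s,v\in\Rg$. Let $\kappa:=p'_+(0)-p'_-(0)\geq0$ be the difference of the one-sided
derivatives of the convex function $p(\theta):=P(s+\theta v)$. For $t=s+2\eps v$, $a=-\eps v$ and
$b=-2\eps v$ we have, as $\eps\searrow0$,
\begin{align*}
\Delta_t(a,a)&=p(0)-2p(\eps)+p(2\eps)=o(\eps),\\
\Delta_t(a,b)&=p(-\eps)-p(\eps)-p(0)+p(2\eps)=\kappa\eps+o(\eps),\\
\Delta_t(b,b)&=p(-2\eps)-2p(0)+p(2\eps)=2\kappa\eps+o(\eps).
\end{align*}
Apply Lemma~\ref{cs} with $T/\eps$ in place of $T$, and let $\eps\searrow0$. This gives
$e^{2T\kappa}\leq C(1+k^{-1}e^{2T\kappa})$. Letting first $k\to\infty$ and then $T\to\infty$ shows
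that $\kappa=0$. So $P$ has all partial derivatives at $s$, which for a convex function implies
differentiability at $s$ \cite[Theorem 25.2]{Ro}.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

The assertions about $\beta_G$ alone were proved in Section~\ref{exponent}. It remains to treat
the level sets.

\subsection*{The upper bound}
Fix $\alpha,t\in\Rg$ and $\eps>0$, and put $s:=\beta_G(t)-(t|\alpha)+\eps$. Divide $[0,N]$ into
intervals of length $y=2^{-n}$, and mark those which contain a point $x$ with
$e^{(t|u(x+iy))}\geq y^{\eps-(t|\alpha)}$. By Lemma~\ref{basic}(2), a marked interval contributes
$\gg y^{1+\eps-(t|\alpha)}$ to the integral in (\ref{mean}). So there are $\ll y^{-s}$ marked
intervals. Every point of $\F_\alpha\cap[0,N]$ lies in a marked interval for all large $n$, and
$\F_\alpha$ has period $N$. If $\F_\alpha\neq\emptyset$, it follows that $s\geq0$ and
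$\dim_H(\F_\alpha)\leq s$. Since $t$ and $\eps$ were arbitrary,
\begin{equation}\label{ub}
\F_\alpha\neq\emptyset\quad\Longrightarrow\quad
0\leq\dim_H(\F_\alpha)\leq\widehat\beta_G(\alpha).
\end{equation}

\subsection*{The lower bound}
Let $\alpha=\nabla\beta_G(t)=\nabla P(t)$. By (\ref{mean}), the measures
$d\mu_y(x):=y^{P(t)}e^{(t|u(x+iy))}\,dx$ on $[0,N]$ have total mass $\asymp1$. Let $\mu\neq0$ be a
weak limit of them along a sequence $y\to0$.

For $v\in\Rg$, $n\in\N$ and $y\leq e^{-n}$, apply (\ref{prod}) with the two steps
$(t_1,T_1)=(t+v,n)$ and $(t_2,T_2)=(t,\log(1/y)-n)$. In the limit $y\to0$ we obtain
\[
\int e^{(v|u(x+ie^{-n}))}\,d\mu(x)\ll e^{n(P(t+v)-P(t))}.
\]
By Markov's inequality and the Borel--Cantelli lemma, $\mu$-almost every $x$ satisfies
\[
\limsup_{n\to\infty}\frac{(v|u(x+ie^{-n}))}{n}\leq P(t+v)-P(t).
\]
Take for $v$ the coordinate vectors multiplied by $\pm1/l$, where $l\in\N$, and let
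$l\to\infty$. Since $P(t+v)-P(t)=(v|\alpha)+o(|v|)$, we get $u(x+ie^{-n})/n\to\alpha$ almost
everywhere. By Lemma~\ref{basic}(2) the convergence extends to real $n$. So $\F_\alpha$ has full
$\mu$-measure. In particular it is non-empty, and hence $\ell_G(\F_\alpha)=\{h_\alpha\}$.

Next let $z=x+i\delta$ and $y\leq\delta$. By (\ref{box}), Lemma~\ref{upper} and
Proposition~\ref{product},
\[
\mu_y(J_z)\ll y^{P(t)}\,\delta\,e^{(t|u(z))}\,m(t,\log(\delta/y))
\asymp\delta^{\beta_G(t)}e^{(t|u(z))}.
\]
The same bound then holds for the $\mu$-measure of the interior of $J_z$. Thus for all
$x\in\F_\alpha$,
\[
\liminf_{\delta\to0}\frac{\log\mu((x-\delta,x+\delta))}{\log\delta}
\geq\beta_G(t)-(t|\alpha)\geq\widehat\beta_G(\alpha).
\]
The mass distribution principle \cite[Proposition 2.3]{Fa} states that a Borel set of positive
$\mu$-measure on which this lower limit is at least $s$ has Hausdorff dimension at least $s$.
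Together with (\ref{ub}), this proves (\ref{dim}).

\subsection*{The set of values}
Let $\F_\alpha\neq\emptyset$. By (\ref{ub}) we have $\beta_G(t)-(t|\alpha)\geq0$ for all $t$. So
for each $\eps>0$ the function $\beta_G(t)-(t|\alpha)+\eps\sqrt{1+|t|^2}$ attains a minimum, and
there $|\nabla\beta_G(t)-\alpha|\leq\eps$. This is the inclusion $\supset$ in (\ref{range}).

We have seen that $\F_\alpha\neq\emptyset$ for $\alpha\in\nabla\beta_G(\Rg)$. For the other
inclusion it therefore suffices to show that $\F_\alpha\neq\emptyset$ whenever
$\alpha_k\to\alpha$ and there are points $x_k\in\F_{\alpha_k}$. By Lemma~\ref{basic}(1), all
rationals lie in $\F_0$. So we may assume that $\alpha$ and all $\alpha_k$ are non-zero, and
then each $\F_{\alpha_k}$ consists of irrationals.

We first copy the ray towards $x_k$ so that it starts near a given point $z=x+iy\in K_{r_0}$.
Lemma~\ref{geo}(1) provides $g\in G$ with $d(gi,z)\leq R$ and $\xi:=gx_k\in J_z$. By
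(\ref{rays}), the points $\xi+iye^{-T}$ and $g(x_k+ie^{-T})$ stay within distance
$1+R+d(i,x_k+i)$ of each other. By Lemma~\ref{basic}, the difference between
$u(\xi+iye^{-T})-u(z)$ and $u(x_k+ie^{-T})$ is thus bounded independently of $z$ and $T\geq0$.
Hence $\xi\in\F_{\alpha_k}\cap J_z$ and, with a constant $C_k$ that does not depend on $z$,
\begin{equation}\label{copy}
|u(\xi+iye^{-T})-u(z)-T\alpha_k|\leq T/k+C_k\qquad(T\geq0).
\end{equation}

Start with $\xi_1:=x_1$ and $T_1:=0$. Given $\xi_{k-1}\in\F_{\alpha_{k-1}}$ and $T_{k-1}$, use
Lemma~\ref{geo}(2) to choose $T_k\geq\max\{T_{k-1}+1,kC_k\}$ such that
\[
z_k:=\xi_{k-1}+ie^{-T_k}\in K_{r_0}\qquad\text{and}\qquad|u(z_k)-T_k\alpha_{k-1}|\leq T_k/k .
\]
Let $\xi_k\in\F_{\alpha_k}\cap J_{z_k}$ satisfy (\ref{copy}) for $z=z_k$. Since
$|\xi_k-\xi_{k-1}|\leq e^{-T_k}$, the points $\xi_k$ converge to some $\xi_\infty$, and
$|\xi_\infty-\xi_k|\leq2e^{-T_{k+1}}$. For $k\geq2$ and $T_k\leq T\leq T_{k+1}$, the points
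$\xi_\infty+ie^{-T}$ and $\xi_k+ie^{-T}$ are then at distance at most $2$, and so
\[
\big|u(\xi_\infty+ie^{-T})-T_k\alpha_{k-1}-(T-T_k)\alpha_k\big|\leq2L+2T/k .
\]
Dividing by $T$ and letting $T\to\infty$, we find $\xi_\infty\in\F_\alpha$. This proves
(\ref{range}), and with it the Main Theorem. \qed

\end{document}
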